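\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\CV}{CV}

\begin{document}

\title{Analytic Nets without Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short, elementary proof of Lazebnik's theorem that analytic nets are dense among topological nets. The approximating rational map is explicit, and its degree does not depend on the accuracy of the approximation. We also show that his characterization of analytic nets by harmonic measure needs an extra condition at the vertices, and give a short proof of the corrected statement. No quasiconformal maps are used.
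\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Our subject is the relation between two kinds of subsets of the sphere:

\begin{definition} Let $f:\Chat\to\Chat$ be a branched cover (see the Appendix), with critical points $\CP(f)$ and critical values $\CV(f)$. If $\Sigma$ is a Jordan curve containing $\CV(f)$, then $f^{-1}(\Sigma)$ is called a \emph{topological net}. It is called an \emph{analytic net} if $f$ can be chosen rational and $\Sigma$ analytic.
\end{definition}

The \emph{faces} of a net are the components of its complement. Since the two sides of $\Sigma$ are simply connected and contain no critical values, $f$ maps each face homeomorphically onto one of them. Eremenko and Gabrielov \cite{EG02} used nets to study rational functions with real critical points, and nets are one approach to Thurston's question \cite{Thu10} on the shapes of rational functions. The graphs which occur as topological nets were determined by Thurston in the generic case \cite{KT15}, and by Lobato do Nascimento in general \cite{Lob23}. This leaves the following.

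\begin{question} Can every topological net be approximated by analytic nets? Which graphs are exactly analytic nets?
\end{question}

Both parts were taken up by Lazebnik \cite{Laz23}. Our main purpose is to give a simple proof of his answer to the first. Below, $\dist$ is the spherical distance, $N_\varepsilon(E)$ is the open $\varepsilon$-neighborhood of $E$, and $d_H$ is the Hausdorff distance.

\begin{thmx}\label{density_thm} Let $f^{-1}(\Sigma)$ be a topological net and let $\varepsilon>0$. Then some analytic net $r^{-1}(\Gamma)$ satisfies
\[ d_H(f^{-1}(\Sigma), r^{-1}(\Gamma))<\varepsilon \quad\text{and}\quad \CP(f)\subset N_\varepsilon(\CP(r)). \]
Moreover, one can take $\deg r=|\CP(f)|+1$.
\end{thmx}

Without its last sentence, this is the density theorem of \cite{Laz23}. The proof there, which is the only earlier one we know of, combines Bishop's quasiconformal folding \cite{Bis15}, \cite{BL23}, an interpolation lemma from \cite{FJL19}, and the Measurable Riemann Mapping Theorem. It produces maps whose degree tends to infinity as $\varepsilon\to0$, whereas Theorem \ref{density_thm} and the Riemann--Hurwitz formula give $\deg r\leq 2\deg f-1$. A related approximation theorem for rational lemniscates is proven in \cite{BEL25}, but there the curve being pulled back need not contain all the critical values.

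Some more terminology from \cite{Laz23} is needed for the second part of the question.

\begin{notation} We write $\D$ for the unit disc, $\T:=\partial\D$ and $\D^*:=\Chat\setminus\overline{\D}$. The class $\mathcal{O}(\T)$ consists of the homeomorphisms $\T\to\T$ having a holomorphic extension to a neighborhood of $\T$.
\end{notation}

\begin{definition} Let $G\subset\Chat$ be a finite $4$-valent graph whose faces are Jordan domains, colored black and white so that the two sides of each edge differ in color. Call $G$ \emph{analytic} if each edge extends past its endpoints as an analytic arc, and all angles at the vertices equal $\pi/2$. A \emph{marking} of $G$ consists of a point $z_F$ in each face $F$, and a set $X\subset G$, free of vertices, which meets each $\partial F$ in exactly one point $x_F$.
\end{definition}

\begin{definition} Fix a marking of an analytic graph $G$, and let $\omega_F$ be harmonic measure on $\partial F$ seen from $z_F$. For a white face $F$, let $\gamma_F:[0,1]\to\partial F$ be the positively oriented parametrization with $\gamma_F(0)=x_F$ and $\omega_F(\gamma_F([0,t]))=t$. If $\gamma_F(t)$ is not a vertex, it lies on the boundary of a single black face $B$, and we put
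\[ g_F(t):=\frac{d\omega_B}{d\omega_F}(\gamma_F(t)), \]
the ratio of the two densities with respect to arc length. We call the marking \emph{coherent} if $\gamma_F^{-1}(v)=\gamma_{F'}^{-1}(v)$ whenever two white faces $F$, $F'$ meet at a vertex $v$.
\end{definition}

\begin{thmx}\label{char_thm} A $2$-colored analytic $4$-valent graph is an analytic net if and only if there are a coherent marking and a map $\kappa\in\mathcal{O}(\T)$ such that
\begin{equation}\label{condition} g_F(t)=|\kappa'(e^{2\pi it})| \quad\text{for all white faces $F$, wherever $g_F$ is defined.} \end{equation}
\end{thmx}

\begin{rem}\label{gap} The characterization in \cite{Laz23} (we refer throughout to the arXiv version) is Theorem \ref{char_thm} without the word ``coherent''. Its ``only if'' half follows from Theorem \ref{char_thm}. Its ``if'' half is false as stated: Proposition \ref{counterexample} gives a counterexample with two vertices. The last step in the proof of \cite[Theorem 2.8]{Laz23} assumes that the boundary values coming from successive black faces agree at the vertices, and coherence is what guarantees this.
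\end{rem}

Here is an outline of the proofs. For Theorem \ref{char_thm} we follow \cite{Laz23} in gluing the Riemann maps of the faces. We let the glued map take values in an abstract Riemann surface, and identify that surface with $\Chat$ by summing over fibers. This classical device (see \cite[\S8]{For81}) replaces the conformal welding theorem.

For Theorem \ref{density_thm} we ignore the faces of $G:=f^{-1}(\Sigma)$ and take
\[ r(z):=z+\frac{\delta}{p(z)}, \qquad p(z):=\prod_{a\in\CP(f)}(z-a), \]
with $\delta$ small. All critical points and all critical values of $r$ are close to $\CP(f)$, and away from $\CP(f)$ the map $r$ is close to the identity. So any curve $\Gamma$ near $G$ has its preimage near $G$. Since $G$ is connected, such a curve can be led through the critical values, and also through the images of finitely many points spread along $G$. Adding poles with small coefficients to a rational map is a familiar construction in complex dynamics (see \cite{McM88}, or \cite{Gor26} for a recent use), and only its application to nets is claimed here. The full proof is in Sections \ref{perturbation_section} and \ref{density_section}, which are independent of Section \ref{char_section}.

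\section{Proof of Theorem \ref{char_thm}}\label{char_section}

\begin{notation} The statement is M\"obius invariant, so we assume $\infty\notin G$. Given a marking, let $\phi_F$ be the conformal map of a white (resp.\ black) face $F$ onto $\D$ (resp.\ $\D^*$) which sends $z_F$ to $0$ (resp.\ $\infty$) and $x_F$ to $1$. It extends to a homeomorphism of the closures, and conformally across each open edge. For white $F$ we have $\phi_F(\gamma_F(t))=e^{2\pi it}$. Hence the marking is coherent exactly when the boundary values of the maps $\phi_F$, over all white $F$, form a single continuous map $u:G\to\T$.
\end{notation}

We will use the standard estimate at a corner \cite[Theorem 3.9]{Pom92}: if the boundary of a Jordan domain consists near $v$ of two analytic arcs with interior angle $\pi/2$, then a conformal map $\phi$ of the domain onto $\D$ or $\D^*$ has $|\phi'(z)|$ comparable to $|z-v|$ near $v$, up to the boundary.

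\begin{lem}\label{edge_lemma} Fix a marking, and let $\kappa\in\mathcal{O}(\T)$ preserve orientation. Then \eqref{condition} holds if and only if $\phi_B/(\kappa\circ\phi_F)$ is constant on each edge between a white face $F$ and a black face $B$. In that case $\kappa'\neq0$ on $\T$.
\end{lem}

\begin{proof} The densities of $\omega_F$ and $\omega_B$ are $|\phi_F'|/2\pi$ and $|\phi_B'|/2\pi$, so along such an edge
\[ g_F(t)=\left|\frac{\phi_B'}{\phi_F'}(\gamma_F(t))\right|=\left|(\phi_B\circ\phi_F^{-1})'(e^{2\pi it})\right|. \]
Both $\phi_B\circ\phi_F^{-1}$ and $\kappa$ map the corresponding arc of $\T$ into $\T$ preserving orientation, so they have the same speed if and only if they differ by a rotation. By the corner estimate $g_F$ is bounded away from $0$, which gives the last claim.
\end{proof}

\begin{thm}\label{necessity} If $G$ is an analytic net, then \eqref{condition} holds for some coherent marking and some $\kappa\in\mathcal{O}(\T)$.
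\end{thm}

\begin{proof} We argue as in \cite{Laz23}. Write $G=r^{-1}(\Gamma)$. The map $r$ sends the white faces conformally onto one side of $\Gamma$ and the black faces onto the other. Pick $y\in\Gamma\setminus\CV(r)$, and conformal maps $\alpha$, $\beta$ of these two sides onto $\D$, $\D^*$ with $\alpha(y)=\beta(y)=1$. By reflection, $\kappa:=\beta\circ\alpha^{-1}\in\mathcal{O}(\T)$. Mark $G$ by $X:=r^{-1}(y)$ and the $r$-preimages of $\alpha^{-1}(0)$ and $\beta^{-1}(\infty)$. Then $\phi_F=\alpha\circ r$ for all white $F$, so the marking is coherent. Also $\phi_B=\beta\circ r$ for all black $B$, so $\phi_B=\kappa\circ\phi_F$ on every edge, and Lemma \ref{edge_lemma} applies.
\end{proof}

\begin{thm}\label{sufficiency} If \eqref{condition} holds for some coherent marking and some $\kappa\in\mathcal{O}(\T)$, then $G$ is an analytic net.
\end{thm}

\begin{proof} Replacing $\kappa$ by $1/\kappa$, or following it by a rotation, leaves $|\kappa'|$ unchanged on $\T$. So we may assume that $\kappa$ preserves orientation and $\kappa(1)=1$. For a black face $B$, the function $\phi_B/(\kappa\circ u)$ is continuous on $\partial B$, constant on each edge by Lemma \ref{edge_lemma}, and equal to $1$ at $x_B$ because $u=1$ on $X$. Thus
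\begin{equation}\label{match} \phi_B=\kappa\circ u \quad\text{on }\partial B. \end{equation}

Glue $\overline{\D}$ to $\overline{\D^*}$ by identifying $\zeta\in\partial\D$ with $\kappa(\zeta)\in\partial\D^*$. Since $\kappa'\neq0$ on $\T$, the result is a compact Riemann surface $S$ in which the seam $C$ is an analytic Jordan curve: a chart around $C$ is given by the identity on one side and $\kappa^{-1}$ on the other. By \eqref{match}, the maps $\phi_F$ over all faces form a continuous map $\Phi:\Chat\to S$, which is holomorphic by Morera's theorem. We have $\Phi^{-1}(C)=G$, and the critical values of $\Phi$ lie on $C$.

For $s\in S$, let $h(s)$ be the sum of the points of $\Phi^{-1}(s)$, counted with multiplicity. Off the critical values, $h$ is locally the sum of the inverse branches of $\Phi$, so it is holomorphic there except for a simple pole at $\Phi(\infty)\notin C$. Near the critical values $h$ is bounded. Hence $h:S\to\Chat$ is meromorphic of degree one, that is, a conformal isomorphism. So $r:=h\circ\Phi$ is rational, $\Gamma:=h(C)$ is an analytic Jordan curve containing $\CV(r)$, and $G=r^{-1}(\Gamma)$.
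\end{proof}

\noindent Theorems \ref{necessity} and \ref{sufficiency} together are Theorem \ref{char_thm}.

\section{A Perturbation of $z\mapsto z$}\label{perturbation_section}

We now begin the proof of Theorem \ref{density_thm}, with the facts needed about the approximating map.

\begin{lem}\label{perturbation} Let $A\subset\mathbb{C}$ be a set of $n\geq0$ points, and let $\eta>0$. Put
\[ p(z):=\prod_{a\in A}(z-a) \quad\text{and}\quad r(z):=z+\frac{\delta}{p(z)}. \]
For all sufficiently small $\delta>0$, the map $r$ has degree $n+1$ and satisfies:
\begin{enumerate}
\item $\dist(r(z),z)<\eta$ for all $z\in\Chat\setminus N_\eta(A)$,
\item $A\subset N_\eta(\CP(r))$, and
\item $\CV(r)\subset N_\eta(A)$.
\end{enumerate}
\end{lem}

\begin{proof} Statement (1) holds because $r(\infty)=\infty$ and $1/p$ is bounded off $N_\eta(A)$.

The poles of $r$ are $\infty$ and the points of $A$. They are all simple, so $\deg r=n+1$ and no pole is critical. Since $r'=1-\delta p'/p^2$, and $p'\neq0$ on $A$, the critical points of $r$ are exactly the roots of
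\begin{equation}\label{crit_poly} p^2-\delta p'. \end{equation}
This polynomial is monic of degree $2n$ and tends to $p^2$ as $\delta\to0$. By continuity of roots, its $2n$ roots converge to the points of $A$, two to each. This gives (2).

At a root $c$ of \eqref{crit_poly} we have $\delta/p(c)=p(c)/p'(c)$, and so
\[ r(c)=H(c), \quad\text{where}\quad H(z):=z+\frac{p(z)}{p'(z)}. \]
The rational function $H$ does not depend on $\delta$, and it fixes each point of $A$. As the critical points converge to points of $A$, so do their images under $H$. This gives (3).
\end{proof}

\section{Proof of Theorem \ref{density_thm}}\label{density_section}

The curve $\Gamma$ will come from the following standard fact, whose proof we include.

\begin{lem}\label{curve} Every finite subset $E$ of a domain $U\subset\Chat$ lies on an analytic Jordan curve contained in $U$.
\end{lem}

\begin{proof} We may assume that $|E|\geq2$ and, after deleting a point of $U\setminus E$ and sending it to $\infty$, that $U\subset\mathbb{C}$. Join the points of $E$ by a polygonal tree in $U$. A thin neighborhood of the tree is simply connected, so by the Riemann mapping theorem it suffices to treat $U=\D$. After an automorphism of $\D$, the origin lies on none of the finitely many hyperbolic lines through two points of $E$. The points of $E$ are then $\rho_je^{i\theta_j}$, with $0<\rho_j<1$ and the $\theta_j$ distinct modulo $2\pi$. Choose a real trigonometric polynomial $T$ with $T(\theta_j)=\log\log(1/\rho_j)$. The polar graph $\theta\mapsto\exp(-e^{T(\theta)}+i\theta)$ is the required curve.
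\end{proof}

\begin{proof}[Proof of Theorem \ref{density_thm}] Let $G:=f^{-1}(\Sigma)$, $A:=\CP(f)\subset G$ and $\eta:=\varepsilon/3$. After a rotation of the sphere we may assume $\infty\notin A$.

The compact set $G$ is connected. Otherwise some Jordan curve in a face would have points of $G$ on both sides, which is impossible because the faces are simply connected. Hence $U:=N_\eta(G)$ is a domain. Being infinite and connected, $G$ has no isolated points, so there is a finite set $Y\subset G\setminus A$ with $G\subset N_\eta(Y)$.

Let $r$ be the map of Lemma \ref{perturbation}. For each $y\in Y$ we have $r(y)\to y$ as $\delta\to0$, so we may fix $\delta$ such that (1)--(3) hold and $r(Y)\subset U$. By (3), the finite set $\CV(r)\cup r(Y)$ lies in $U$. By Lemma \ref{curve}, it lies on an analytic Jordan curve $\Gamma\subset U$. Thus $r^{-1}(\Gamma)$ is an analytic net. It contains $Y$, so
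\[ G\subset N_\eta(r^{-1}(\Gamma)). \]
Conversely, suppose $r(z)\in\Gamma$. By (1), $z$ is within $\eta$ either of $A\subset G$ or of $r(z)\in N_\eta(G)$. So
\[ r^{-1}(\Gamma)\subset N_{2\eta}(G). \]
Therefore $d_H(G,r^{-1}(\Gamma))\leq2\eta<\varepsilon$. Finally, $\CP(f)\subset N_\varepsilon(\CP(r))$ by (2), and $\deg r=|A|+1$.
\end{proof}

\begin{rem} The argument applies to any compact connected set $G$ with more than one point, and any finite $A\subset G$. Points are limits of circles, and Hausdorff limits of continua are continua. So the Hausdorff closure of the analytic nets consists of exactly the nonempty compact connected subsets of $\Chat$.
\end{rem}

\begin{rem} Our maps differ from those of \cite{Laz23}, which on most of each face approximate a Riemann map followed by a map of high degree. That description is not part of the density theorem, and we do not recover it. Neither proof asserts that $r$ is uniformly close to $f$, or that the two nets are homeomorphic.
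\end{rem}

\appendix \section{}

Here we recall what a branched cover is, and give the example announced in Remark \ref{gap}. The example is not used in the proofs above.

\begin{definition} A continuous map $f:\Chat\to\Chat$ is a \emph{branched cover} if for every $z\in\Chat$ there are topological coordinates centered at $z$ and $f(z)$ in which $f$ becomes $w\mapsto w^k$ for some $k\geq1$. The finitely many $z$ with $k\geq2$ form $\CP(f)$, and $\CV(f):=f(\CP(f))$. Over $\Chat\setminus\CV(f)$, the map $f$ is a finite covering.
\end{definition}

\begin{prop}\label{counterexample} There is a $2$-colored analytic $4$-valent graph which satisfies \eqref{condition} for some marking and some $\kappa\in\mathcal{O}(\T)$, but is not an analytic net.
\end{prop}

\begin{proof} Let $L$ be a M\"obius map of the upper half-plane onto $\D$ with $L(1)=1$ and $L(4)=-1$, and put $R(z):=L(z^2)$. Then $R$ maps the open quadrants $Q_1$, $Q_3$ conformally onto $\D$, and $Q_2$, $Q_4$ onto $\D^*$. Let
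\[ \sigma(w):=w\exp\left(\frac{w-1/w}{4}\right), \quad\text{so that}\quad \sigma(e^{i\theta})=e^{i(\theta+\frac12\sin\theta)}. \]
Thus $\sigma$ restricts to an orientation-preserving analytic diffeomorphism of $\T$ fixing $1$. Let $\kappa\in\mathcal{O}(\T)$ be its inverse.

Remove $Q_1$ and $Q_3$ from $\Chat$ and replace them by copies $D_1$, $D_3$ of $\D$, identifying
\[ z\in\partial Q_1 \text{ with } \sigma(R(z))\in\partial D_1, \qquad z\in\partial Q_3 \text{ with } \sigma(-R(z))\in\partial D_3. \]
The result is a topological sphere. For $\rho<1$ close to $1$, the same formulas identify $\{z\in Q_j:|R(z)|>\rho\}$ conformally with a collar of the boundary in $D_j$. So $\{|R|>\rho\}$, $D_1$ and $D_3$ define a complex structure, and by uniformization we may identify the surface with $\Chat$. The two extended coordinate axes lie in $\{|R|>\rho\}$, and hence become an analytic $4$-valent graph $G$. Color $D_1$, $D_3$ white and $Q_2$, $Q_4$ black. We continue to use the original coordinates on each piece.

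Mark $G$ by the centers of $D_1$, $D_3$, the two poles of $R$, and $X:=\{1,-2\}$. Then $\phi_{D_1}$, $\phi_{D_3}$ are the disc coordinates, $\phi_{Q_4}=R$ and $\phi_{Q_2}=-R$. Since $\kappa\circ\phi_{D_1}=R$ on $\partial D_1$ and $\kappa\circ\phi_{D_3}=-R$ on $\partial D_3$, each quotient in Lemma \ref{edge_lemma} is $\pm1$. So \eqref{condition} holds.

Suppose $G=r^{-1}(\Gamma)$ were an analytic net. As $G$ has four faces, $\deg r=2$. The M\"obius involution $\tau$ which exchanges the two sheets of $r$ fixes both vertices and swaps the two faces of each color. In the disc coordinates, $\tau:D_1\to D_3$ is a map
\[ P(\zeta)=\lambda\frac{\zeta-c}{1-\overline{c}\zeta}, \qquad |\lambda|=1,\ |c|<1. \]
Likewise $R\circ\tau=M\circ R$ on $\overline{Q_4}$ and $R\circ\tau=M^{-1}\circ R$ on $\overline{Q_2}$, for an automorphism $M$ of $\D^*$ which fixes $R(0)\in\T$. For $z\in\partial Q_1$ we have $P(\sigma(R(z)))=\sigma(-R(\tau(z)))$. One edge of $\partial Q_1$ borders $Q_4$ and the other borders $Q_2$, so each of the identities
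\[ P(\sigma(w))=\sigma(-M(w)), \qquad P(\sigma(w))=\sigma(-M^{-1}(w)) \]
holds on an arc of $\T$, and hence on all of $\T$ by analyticity. Therefore $M=M^{-1}$. An orientation-preserving involution of $\T$ with a fixed point is the identity, so $P(\sigma(w))=\sigma(-w)=-w^2/\sigma(w)$. By the identity theorem,
\[ \lambda\,\sigma(w)\,(\sigma(w)-c)=-w^2\,(1-\overline{c}\,\sigma(w)) \quad\text{for all } w\in\mathbb{C}\setminus\{0\}. \]
Divide by $\sigma(w)^2$ and let $w\to+\infty$ along the real axis, where $\sigma$ grows exponentially. This gives $\lambda=0$, a contradiction.
\end{proof}

\end{document}
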